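# Uniformization Problems for Word Relations under Rate Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** To uniformize a relation is to choose one output for each input in its domain. In the resynchronized uniformization problem, a subsequential transducer must make this choice while interleaving reading and writing as a synchronization language prescribes. For automatic relations, the problem is known to be decidable when this language has finite shiftlag.

We classify all synchronization languages $\mathit{Pref}(K^*)2^*$ with $K$ regular. The outcome depends only on the least and greatest long-run numbers $\alpha,\beta$ of letters written per letter read. The problem is decidable for automatic relations iff $\alpha=0$ or $\beta\ge1$, for deterministic rational relations iff $\beta=0$ or $[\alpha,\beta]=[0,\infty]$, and for rational relations iff $\beta=0$.

In particular, synchronous synthesis from deterministic rational specifications is undecidable. We also show that finite shiftlag is the exact border of decidability for automatic relations when output blocks are bounded. Finally, the problem is undecidable for rational relations and targets of finite shift, which settles an open question.

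## 1 Introduction

A uniformization picks, for every input in the domain of a relation, one of the related outputs. If the relation is a specification, then a uniformization is an implementation, and one asks whether an implementation of a given kind exists. We consider implementations by subsequential transducers. The specifications are automatic, deterministic rational, or rational relations. These are defined by two-tape automata whose heads move in lockstep, deterministically, or nondeterministically.

The question goes back to Church [4]. Büchi and Landweber [2] solved it for synchronous specifications and implementations over infinite words. Later work allowed the implementation to lag behind its input [10, 11]. Over finite words, the existence of a subsequential uniformizer is decidable for automatic relations and undecidable for rational ones [3]. It is also decidable for deterministic rational relations [7].

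Winter [13] made the timing of the transducer a parameter, using the synchronization languages of Figueira and Libkin [6]. She proved decidability for automatic relations and targets of finite shiftlag. She left deterministic rational relations open, even for synchronous timing, and asked about rational relations with targets of finite shift. Löding and Winter [12] proved undecidability for automatic relations when an arbitrary regular target, which may inspect the letters, is part of the input. They proved decidability for rational relations when all output is written at the end. The finite-shift question remained open.

Many basic timing constraints have infinite shiftlag. Examples are "at most one output letter per step", "at least one output letter every two steps", and every fixed positive rate other than one. We determine the status of all constraints given by a strongly connected graph, for each of the three classes of relations. Two outcomes stand out:

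- An automatic specification can be synthesized at two output letters per input letter, but the problem is undecidable at one output letter per two input letters.
- For deterministic rational specifications, the problem becomes undecidable under any nontrivial rate bound that still permits output. In particular, Church's problem is undecidable for deterministic two-tape automata. This contrasts with the decidable synthesis of computable functions from such specifications [8]. Games given by nondeterministic two-tape automata were studied by Finkel [9].

Our proofs use several earlier ideas. Pumping the unanswered input according to a finite profile comes from [3, 7, 10, 11, 13]. The weighted automaton of Section 5 adapts the counter machine reductions for energy games and one-counter nets [1, 5]. The queue encoding of Turing machines is folklore. The main new ingredients are a bound on how far the output needs to run ahead (Lemma 15) and an automatic condition that forces a lagging transducer to echo its input exactly (Lemma 19).

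Section 2 fixes notation, and Section 3 states the problems and results. Sections 4, 5 and 6 treat automatic, deterministic rational and rational relations.

## 2 Synchronizations and schedules

**Words and relations.** We write $u\sqsubseteq v$ if $u$ is a prefix of $v$, and $v[i,j]$ for the factor of $v$ from position $i$ to position $j$. A relation $R\subseteq\Sigma^*\times\Gamma^*$ is *total* if $\mathrm{dom}(R)=\Sigma^*$. The convolution $u\otimes v$ is the two-track word obtained by padding the shorter word with $\Box$.

A relation is *automatic* if its convolutions form a regular language. It is *rational* if a nondeterministic two-tape automaton recognizes it. It is *deterministic rational* if it is recognized by a deterministic two-tape automaton whose state determines the tape to be read, where both words carry an endmarker $\dashv$. The classes satisfy $\mathsf{Aut}\subsetneq\mathsf{DRat}\subsetneq\mathsf{Rat}$, and domains are effectively regular.

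**Transducers.** A *subsequential transducer* $U$ is a deterministic finite automaton that writes a word initially, on each transition, and after reading $\dashv$ in an accepting state. If it writes $v_0,v_1,\dots,v_n,v_f$ on an input $u$ of length $n$, then $U(u)=v_0\cdots v_nv_f$. Its *timing* on $u$ is
$$2^{|v_0|}\,1\,2^{|v_1|}\cdots1\,2^{|v_n|}\,1\,2^{|v_f|}.$$
As in [13], the endmarker counts as an input symbol. We write $\mathrm{out}(u)=v_0\cdots v_n$. The transducer is *$L$-controlled* if its timings on accepted inputs lie in $L\subseteq\{1,2\}^*$. It is a *uniformizer* of $R$ if its domain is $\mathrm{dom}(R)$ and $(u,U(u))\in R$ for every $u$ in that domain.

The *lag* of a word over $\{1,2\}$ is its number of 1s minus its number of 2s. A *shift* is a position followed by a different letter. A language has *finite shift* if the number of shifts in its words is bounded. It has *finite shiftlag* if, for some $n$, none of its words has $n$ consecutive shifts at which the absolute lag exceeds $n$ [6].

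**Definition 1 (schedule).** A *schedule* $G$ is a finite strongly connected graph with an initial vertex and with edges labeled 1 or 2, at least one of them labeled 1. Let $L_G=P\cdot2^*$, where $P$ is the set of labels of paths from the initial vertex. The *rate* of a cycle is its number of 2s divided by its number of 1s. The *rate interval* $[\alpha,\beta]\subseteq[0,\infty]$ of $G$ is spanned by the rates of its simple cycles.

The languages $L_G$ are exactly the languages $\mathit{Pref}(K^*)2^*$ with $K$ regular and $K\not\subseteq2^*$. Throughout, $g$ is the number of vertices of $G$, and a *1-cycle* is a cycle containing only 1s.

**Lemma 2.**

(a) A path with $i$ ones and $j$ twos satisfies $j\ge\alpha(i-g)$. If $\beta<\infty$, it also satisfies $j\le\beta i+g$.

(b) If $\alpha\le1\le\beta$, there is a computable $c$ such that every vertex starts an ultimately periodic infinite path whose prefixes have absolute lag at most $c$.

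(c) If $[\alpha,\beta]=[0,\infty]$, every subsequential function can be computed with a timing that follows $G$ from any given vertex on a 1-cycle.

*Proof.* For (a), delete simple cycles until fewer than $g$ edges remain.

For (b), it suffices to find a nonempty closed walk of lag 0. If no cycle has lag 0, take cycles of lags $d>0$ and $-d'<0$ and a closed walk meeting both. Traverse this walk $dd'$ times, and cancel its lag by inserting copies of one of the two cycles.

For (c), note that $G$ has a cycle containing only 2s. So the given vertex has closed walks with $a$ ones and $b+\ell j$ twos for all $j\ge0$, where $a,b,\ell\ge1$ are fixed. Collect the output in a buffer. If the buffer holds fewer than $b$ letters, go around the 1-cycle. Otherwise take the longest of these walks for which it suffices. The buffer stays bounded and is emptied by the final output. ∎

## 3 Uniformization problems

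**Definition 3.** For a class $\mathcal C$ of relations and a regular $L\subseteq\{1,2\}^*$, the problem $\mathrm{Unif}(\mathcal C,L)$ asks whether a given $R\in\mathcal C$ has an $L$-controlled uniformizer.

This is the resynchronized uniformization problem of [13], with the target consisting of all $L$-controlled synchronizations.

**Example 4.** The choice $K=\{12\}$ describes Mealy machines with a final output, and $K=\{1,2\}$ imposes no constraint. The choices $\{112\}$, $\{112,1\}$ and $\{112,12\}$ have rate intervals $[\frac12,\frac12]$, $[0,\frac12]$ and $[\frac12,1]$. For automatic relations, the first of these three is undecidable and the other two are decidable.

Our main result is the following classification.

**Theorem 5.** Let $G$ be a schedule with rate interval $[\alpha,\beta]$.

1. $\mathrm{Unif}(\mathsf{Aut},L_G)$ is decidable iff $\alpha=0$ or $\beta\ge1$.
2. $\mathrm{Unif}(\mathsf{DRat},L_G)$ is decidable iff $\beta=0$ or $[\alpha,\beta]=[0,\infty]$.
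3. $\mathrm{Unif}(\mathsf{Rat},L_G)$ is decidable iff $\beta=0$.

The decision procedures are uniform in $G$.

| rate interval | automatic | deterministic rational | rational |
|---|---|---|---|
| $[0,0]$ | dec. [3] | dec. [12] | dec. [12] |
| $\alpha=0<\beta<\infty$ | **dec.** | **undec.** | **undec.** |
| $0<\alpha\le\beta<1$ | **undec.** | **undec.** | **undec.** |
| $\alpha>0,\ \beta\ge1$ | **dec.** | **undec.** | **undec.** |
| $[0,\infty]$ | **dec.** | **dec.** | **undec.** |

*Table 1. Overview of Theorem 5. Within the bold entries, synchronous timing was known for automatic and rational relations [2, 3, 12], and $K=\{1,2\}$ for all three classes [3, 7].*

Schedules leave the final output unrestricted. If all output blocks are bounded instead, the theorem of [13] is optimal.

**Theorem 6.** Let $L$ be regular, with a bound on the number of consecutive 2s in its words. Then $\mathrm{Unif}(\mathsf{Aut},L)$ is decidable iff $L$ has finite shiftlag.

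The next two theorems resolve cases left open in [13]. The second is also the open entry in the uniformization table of [12].

**Theorem 7.** $\mathrm{Unif}(\mathsf{DRat},(12)^*(1^*+2^*))$ is undecidable. Church's problem for deterministic two-tape Büchi automata is also undecidable, both for finite-state strategies and for arbitrary strategies.

**Theorem 8.** $\mathrm{Unif}(\mathsf{Rat},12^*1^*)$ is undecidable, although $12^*1^*$ has finite shift.

We use the following published results.

**Theorem 9.**

(a) $\mathrm{Unif}(\mathsf{Aut},L)$ is decidable if $L$ has finite shiftlag [13].

(b) $\mathrm{Unif}(\mathsf{DRat},\{1,2\}^*)$ is decidable [7].

(c) $\mathrm{Unif}(\mathsf{Rat},\{1,2\}^*)$ is undecidable [3].

(d) $\mathrm{Unif}(\mathsf{Rat},1^*2^*)$ is decidable [12].

Our decision procedures may assume that the relation is total.

**Lemma 10.** $R$ has an $L_G$-controlled uniformizer iff $R\cup((\Sigma^*\setminus\mathrm{dom}(R))\times\Gamma^*)$ has one. This relation is automatic, or deterministic rational, whenever $R$ is.

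*Proof.* The second claim and the direction from right to left follow from the regularity of $\mathrm{dom}(R)$. Conversely, take a uniformizer of $R$ and remove the states that cannot reach acceptance. After every prefix on which it is still defined, $G$ permits one more read. Let the transducer track the set of vertices reached by its timing. When a transition is missing, it follows $G$ from one of these vertices, writing arbitrary letters. Missing final outputs are set to $\varepsilon$. ∎

**The uniformization game.** Let $R$ be total. A position $(u,v,S)$ consists of the input read, the output written, and the set of vertices reached by the timing so far. Eve either writes a letter or reads. The set $S$ is updated along 2-edges or 1-edges accordingly, and must stay nonempty. After a read, Adam appends a letter to $u$ or stops. If he stops, Eve wins iff $(u,vz)\in R$ for some $z$.

Every $L_G$-controlled uniformizer is a strategy for Eve. We will make the game finite by adding a bound and *exits*. These are positions from which a transducer can finish the task.

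## 4 Uniformizations of automatic relations

### 4.1 The decidable schedules

**Proposition 11.** Given an automatic relation $R$ and a schedule $G$ with $\alpha=0$ or $\beta\ge1$, it is decidable whether $R$ has an $L_G$-controlled uniformizer.

We define a finite game and show that Eve wins it iff a uniformizer exists.

**Assumption 12.** $R$ is total, and its convolutions are recognized by a complete DFA $\mathcal A$ with state set $Q$. The states record, for each track, whether $\Box$ has been read. The constant $c$ is that of Lemma 2(b) if that part applies, and is 0 otherwise.

The lag of a position is $|u|-|v|$. For $|u|\le|v|$, let $X(u,v)$ be the set of states reached on the words $x\otimes v$ with $u\sqsubseteq x$ and $|x|\le|v|$. By Assumption 12, $X(u,vw)$ is determined by $X(u,v)$ and $w$. We denote it by $X(u,v)\cdot w$.

A set of states is *viable* if from each of its states some word $\varepsilon\otimes z$ is accepted. If $U$ is a uniformizer, $v\sqsubseteq\mathrm{out}(u)$ and $|u|\le|v|$, then $X(u,v)$ is viable.

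**Definition 13 (exits).** A position $(u,v,S)$ is

- a *waiting exit* if some vertex of $S$ lies on a 1-cycle, and for every $y$ there is a $z$ with $|vz|\le|u|$ and $(uy,vz)\in R$;
- a *blind exit* if $\beta\ge1$, $|u|\le|v|$, and there is a $w\in\Gamma^\omega$ such that $X(u,v)\cdot w'$ is viable for all prefixes $w'$ of $w$.

In the game $\mathcal G_N$, Eve loses once the absolute lag exceeds $N$. She wins at exits and wins infinite plays. A position matters only through $S$, the state of $\mathcal A$ after the first $\min(|u|,|v|)$ columns, and the overhanging part of the longer word. Both kinds of exit are decidable from these data. Hence $\mathcal G_N$ is an effectively given finite safety game.

**Lemma 14.** If Eve wins $\mathcal G_N$, then $R$ has an $L_G$-controlled uniformizer.

*Proof.* A positional winning strategy writes at most $2N$ letters in a row. It therefore defines a transducer up to the first exit.

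After a waiting exit, the transducer circles the 1-cycle. There are finitely many candidates $z$, and each suits a regular set of continuations $y$. So it can choose a correct final output.

At a blind exit, we may take $w$ ultimately periodic. The transducer writes $w$ along an ultimately periodic path that has infinitely many 1s and lag bounded from above. Such a path exists by Lemma 2(b), or, if $\alpha>1$, by repeating any cycle that contains a 1.

Suppose the input continues with $y$, and $k(|y|)$ letters of $w$ are written before the endmarker. This output is at most a constant number of letters shorter than $uy$. Viability therefore yields a $z$ of bounded length with $(uy,\,v\,w[1,k(|y|)]\,z)\in R$.

For fixed $z$, the set of these $y$ is regular. An automaton runs $\mathcal A$ on $uy$ against the ultimately periodic word $vw$, with a bounded delay if necessary. The effect on $Q$ of the output beyond position $|uy|$ is an ultimately periodic function of $|y|$. So the transducer can again choose a correct final output. ∎

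For the converse, we first bound how far the output has to run ahead. Let $N_1=|Q|\,2^{|Q|}$.

**Lemma 15.** Let $\beta\ge1$. If a play that follows a uniformizer reaches lag $-N_1$, then it has visited a blind exit by that time.

*Proof.* Let the play reach $(u,v,S)$ with $|u|=j$ and $|v|=j+N_1$. For $j\le k\le j+N_1$, let $u_k\sqsubseteq u$ be the input read when the $k$-th output letter is written, with $u_0=\varepsilon$.

The sets $Y_k=X(u_k,v[1,j])$ are nonempty and decrease with $k$. Hence $Y_k=Y_{k+D}$ for some $k$, where $D=2^{|Q|}$. For $k\le k'\le k+D$ we get
$$X(u_k,v[1,k'])=Y_k\cdot v[j+1,k']=X(u_{k+D},v[1,k']).$$
The right-hand side is viable, and two of these $D+1$ sets coincide. Repeating the factor of $v$ between them shows that the position with input $u_k$ and output $v[1,k]$ is a blind exit. ∎

**Profiles and blocks.** The *profile* $\mu(z)$ of $z\in\Sigma^*$ is the set of pairs $(q,q')$ such that $\mathcal A$ goes from $q$ to $q'$ on some word with input track $z$ and output track in $(\Gamma\cup\{\Box\})^{|z|}$. The map $\mu$ is a morphism with at most $n=2^{|Q|^2}$ values.

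Let $\mu(z)=\mu(z')$. In any run, a factor with input track $z$ can be *replaced* by a factor with input track $z'$ that connects the same states. If the output has not ended in the target state, then the new factor contains no $\Box$.

A *block* is a word $xe$ with $e\ne\varepsilon$ and $\mu(xe)=\mu(x)$, no proper prefix of which has this form. Every word of length $n$ begins with a block, and $\mu(xe^K)=\mu(xe)$ for all $K$. Put
$$N_0=2n+c+g,\qquad N=\max(N_1,\ N_0+n+c+g).$$

**Lemma 16.** If $\alpha=0$ or $\beta\ge1$, and $R$ has an $L_G$-controlled uniformizer $U$, then Eve wins $\mathcal G_N$.

*Proof.* We describe a strategy with up to three phases.

*Phase 1.* Eve imitates $U$ until Adam has just played a letter after which $u$ ends with a block and the lag is at least $N_0$.

Until then the lag is at most $N_0+n$. Otherwise the phase would have ended within the last $n$ reads. Unless she has already won, the lag is also at least $-N$. This follows from Lemma 15 if $\beta\ge1$, and from Lemma 2(a) if $\beta<1$. If the phase ends, then $\alpha<1$, again by Lemma 2(a).

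*Phase 2.* Write $u=u_0z_1$ with $z_1$ a block. Cut the further input into blocks $z_2,z_3,\dots$, and let $u_i=u_0z_1\cdots z_i$. Eve feeds $U$ with virtual inputs $\hat u_0=u_0,\hat u_1,\dots$, in which the blocks are pumped.

When $z_i=xe$ is complete, she considers $\mathrm{out}(\hat u_{i-1}xe^K)$. Its length is $\rho|e|K+O(1)$ for some $\rho\in[\alpha,\beta]$. If $\alpha=0$ and $\rho<1$, she goes to Phase 3. Otherwise $\rho>0$, and the hypothesis gives $\beta\ge1$.

In the latter case she sets $\hat u_i=\hat u_{i-1}xe^K$, with $K\ge1$ so large that $\mathrm{out}(\hat u_i)$ has a prefix $\hat v_i$ of length $|\hat u_{i-1}|$. She then chooses $v_i\in\Gamma^*$ such that
$$|v_i|=|u_{i-1}|,\ \text{ and }\ u_{i-1}\otimes v_i\ \text{ leads to the same state as }\ \hat u_{i-1}\otimes\hat v_i.\tag{1}$$
For $i=1$ she takes $v_1=\hat v_1$, which extends the output of Phase 1. For $i>1$ she extends $v_{i-1}$, replacing the pumped copy of $z_{i-1}$ by $z_{i-1}$.

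Throughout this phase she follows one path given by Lemma 2(b), and writes the letters of $v_1\sqsubseteq v_2\sqsubseteq\cdots$. Her lag stays between $N_0-c$ and $N_0+n+c$. The input is never more than $2n$ letters longer than the latest $v_i$, so the letters she needs are known in time.

Suppose Adam stops at input $u_iy$. Take the accepted word $\hat u_iy\otimes U(\hat u_iy)$. Exchange its prefix according to (1), and replace the last pumped block by $z_i$. The result is an accepted convolution of $u_iy$ with an extension of $v_i$, so Eve wins.

*Phase 3.* Here $\alpha=0$, the input is $u_i$, and $\rho<1$. If $i>1$, let $v^*=v_{i-1}$. If $i=1$, let $v^*$ be the output of $U$ on $u_0xe^\omega$, truncated to at most $|u_0|$ letters. In both cases the current output $v$ is a prefix of $v^*$. We claim:
$$\text{for every } y \text{ there is a } z \text{ with } |v^*z|\le|u_i| \text{ and } (u_iy,v^*z)\in R.\tag{2}$$

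Fix $y$. As $\rho<1$, for large $K$ the whole word $U(\hat u_{i-1}xe^Ky)$ is shorter than $\hat u_{i-1}xe^K$. If $i=1$, it starts with $v^*$, and we replace $xe^K$ by $z_1$. If $i>1$, we exchange the prefix according to (1) for $i-1$, and replace the last two pumped blocks by $z_{i-1}$ and $z_i$. In both cases the output track after these blocks contains only $\Box$. This proves (2).

Next we find a simple path from $S$ to a 1-cycle with at most $|v^*|-|v|$ twos. If $|v^*|-|v|\ge g$, any shortest path will do. By the choice of $N_0$, the only other possibility is that $i=1$ and $U$ writes nothing after $v^*$ on $u_0xe^\omega$. Then the timing of $U$ continues with $|v^*|-|v|$ twos and arbitrarily many ones. A long enough path from $S$ with this label meets a 1-cycle, and deleting cycles makes it simple.

Eve follows this path, writing letters of $v^*$. By (2), she wins if Adam stops on the way, and otherwise she arrives at a waiting exit. Her lag stays between 0 and $N$. ∎

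Lemmas 14 and 16 prove Proposition 11. The procedure has elementary complexity.

### 4.2 Compressing schedules

**Proposition 17.** If $0<\alpha\le\beta<1$, then $\mathrm{Unif}(\mathsf{Aut},L_G)$ is undecidable.

Under such a schedule, the transducer reacts to an input letter at a much earlier position of the output. If it has to echo certain input letters, then the two tracks together act as a queue.

Let $\Delta$ be an alphabet of *events*, and let $\bar\Delta$ be a barred copy. A word over $\Delta\cup\bar\Delta$ is *matched* if its barred letters and its unbarred letters spell the same word.

**Lemma 18.** From a Turing machine $M$ one can construct $\Delta$ and a regular $W\subseteq(\Delta\cup\bar\Delta)^*$ with the following properties. If $M$ does not halt, $W$ contains no matched word. If $M$ halts, $W$ contains a word
$$\bar c_1\cdots\bar c_m\ c_1\bar c_{m+1}\ c_2\bar c_{m+2}\cdots c_n\bar c_{m+n}\ c_{n+1}\cdots c_{n+m}\tag{3}$$
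with $m,n\ge1$ and $c_j\ne c_{j+1}$ for all $j$.

*Proof.* Let $W$ consist of the words $\bar e_1\cdots\bar e_m\,c_1\bar e_{m+1}\cdots c_n\bar e_{m+n}\,y$, with $y\in\Delta^*$, that satisfy three conditions:

- $e_1\cdots e_m$ is the initial configuration, padded with any number of blanks and followed by a separator.
- $c_1\cdots c_n$ and $e_{m+1}\cdots e_{m+n}$ are sequences of configurations with separators at the same places.
- Each configuration of the second sequence is the successor of the corresponding one in the first, and the last one is halting.

The two sequences are interleaved letter by letter, so $W$ is regular. Its matched words spell exactly the halting computations. Adding an ignored bit to each letter allows neighbors to differ. ∎

Outputs are words over $\Delta\cup\{\star\}$, and we put $v[0]=\star$. The *trace* of $(u,v)$ is obtained by scanning the positions $i=1,2,\dots$. At position $i$ we first record $\overline{v[i]}$ if $v[i]$ exists and differs from $v[i-1]$. We then record $u[i]$ if it is an event. The pairs whose trace is in $W$ form an automatic relation.

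Fix an integer $k\ge g/(1-\beta)$ and a blank letter $\circ$. An input is *well formed* if it lies in $\circ^k\circ^*(\Delta\circ^k\circ^*)^*$ and consecutive events differ. Let $c_1,\dots,c_r$ be its events and $t_1<\dots<t_r$ their positions. Put $c_0=\star$ and $t_0=1$. Define $R$ as the set of pairs $(u,v)$ with $u$ well formed such that:

- **(R1)** the part of $v$ from position $t_r$ on is in $c_r^*$, and, if $r\ge1$, the part from position $t_{r-1}$ on is in $c_{r-1}^*c_r^*$;
- **(R2)** the trace of $(u,v)$ is not in $W$.

This relation is automatic. Its domain consists of all well-formed words, since $v=\varepsilon$ is always allowed.

Condition (R1) mentions only the last two events. A transducer cannot tell which event is the last, nor how far its output has advanced, so the condition constrains it at every event.

**Lemma 19.** Let $U$ be an $L_G$-controlled uniformizer of $R$. Let $B\ge k$ bound its number of states and the length of every word it writes. Let $u$ be well formed, with at least $2B$ blanks before and after each event, and put $h(t)=|\mathrm{out}(u[1,t])|$. Then $U(u)\in\star^*c_1^+\cdots c_r^+$, and the factor $c_j^+$ starts at a position $d_j$ with
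$$h(t_j-1)<d_j\le h(t_j-1)+3B^2.$$

*Proof.* In each gap of blanks, $U$ enters a cycle and completes it within $2B$ steps. The cycle writes at least one letter, because $\alpha>0$. Every prefix of $u$ that ends with a complete gap is well formed. In particular, (R1) shows that only $\star$ is written before the first event.

Now cut $u$ at the end of the gap that follows event $j$.

First pump the cycle of this gap until the output has passed position $t_j$. By (R1), the cycle writes only $c_j$. The final output at the end of the gap is in $c_j^*$ for the same reason.

Next pump instead the cycle of the gap before event $j$, until the output passes position $t_{j-1}$ before event $j$ is read. This does not change what $U$ writes from event $j$ on. By (R1), that word is in $c_{j-1}^*c_j^*$.

So between reading event $j$ and reading the next event, $U$ writes a word in $c_{j-1}^*c_j^+$. The first $c_j$ appears within $2B+1$ steps, which gives the bound on $d_j$. ∎

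*Proof of Proposition 17.* We show that $R$ has an $L_G$-controlled uniformizer iff $M$ does not halt.

Suppose $M$ does not halt. Let $U_0$ follow a fixed ultimately periodic path of $G$ with infinitely many 1s. It always writes the most recent event, or $\star$ if there is none, and its final output is empty.

By Lemma 2(a), an output position $i\ge k$ is written only after input position $i$ has been read. This gives (R1). Since $G$ has no 1-cycle, $U_0$ writes at least once in every gap. So all its traces are matched, which gives (R2).

Now suppose $M$ halts and $U$ is a uniformizer. We build an input with events $c_1,\dots,c_{m+n}$ whose trace is the word (3). Let $\gamma$ be large, and put $t_j=T+j\gamma$ for $j\le m$. Since $h(t)\le\beta t+g$ and $\beta<1$, we can choose $T$ so that
$$h(t_m+\gamma)+3B^2<t_1.$$
For $j=1,\dots,n$ in turn, append blanks and place $c_{m+j}$ at the first position $t_{m+j}>t_{m+j-1}$ with $h(t_{m+j}-1)\ge t_j$. This position exists because $\alpha>0$. End the input with $2B$ blanks.

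We have $t_{m+1}-t_m>\gamma$, and $h$ grows by at most $B$ per letter. As long as the distances between events are large, induction gives
$$h(t_{m+j}-1)<t_j+B\quad\text{and}\quad t_{m+j+1}-t_{m+j}\ge(t_{j+1}-t_j)/B-1.$$
There are only $n$ steps, so for $\gamma$ large enough all distances exceed $4B^2$.

Lemma 19 now yields $d_1<\dots<d_m<t_1$ and $t_j<d_{m+j}<t_{j+1}$ for $1\le j\le n$. The trace is therefore (3), which contradicts (R2). ∎

### 4.3 Bounded output blocks

*Proof of Theorem 6.* For finite shiftlag, apply Theorem 9(a). Otherwise consider a DFA for $L$ and a word with many consecutive shifts at large absolute lag. Its run first meets a cycle of nonzero lag, and later a cycle containing both letters (compare [6]). Thus $xy^*zw^*e\subseteq L$, where $y$ has nonzero lag and $w$ contains both letters.

Since blocks of 2s are bounded, $y$ contains a 1. By rotating the two cycles and unrolling each once, we may assume that $y,z,w,e$ all begin with 1.

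An input is *well formed* if it has the form $XY^iZV_1\cdots V_jE$, subject to the following.

- The segments $X,Y,Z,E$ are fixed words over separate alphabets. They have one letter for each 1 in $x,y,z,e$, except that the last 1 of $e$ stands for the endmarker.
- Each $V_\ell$ lies in $(\Delta+\circ)\circ^{p-1}$, where $p$ is the number of 1s in $w$.
- Consecutive events differ.

The first symbol of a segment reveals its type. So there is a transducer $U_0$ with timing $xy^izw^je$ that always writes the most recent event, or $\star$. All its traces are matched.

Let $u'$ be a prefix that ends at a segment boundary before $E$, and let $\tilde u'$ be its shortest well-formed completion. There is a constant $C$, independent of $M$, with two properties for every $L$-controlled $U$ defined on the well-formed words. First, $|U(\tilde X)|\le C$. Second, if $u''$ extends $u'$ by one segment, then $U(\tilde u')$ and $U(\tilde u'')$ have a common prefix that omits at most $C$ letters of each.

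Let $H=2C+1$. Define $R$ as the set of pairs $(u,v)$ with $u$ well formed such that:

- $|v|\equiv|U_0(u)|\pmod H$;
- $\star^Hv$ and $\star^HU_0(u)$ end with the same $H$ letters;
- the trace of $(u,v)$ is not in $W$.

This relation is automatic. We add a fresh output letter $!$. Then $v={!}^H\star^HU_0(u)$ shows that every well-formed word is in the domain.

Every $L$-controlled uniformizer $U$ computes the same function as $U_0$. This holds on $\tilde X$, because both outputs are shorter than $H$. If it holds on $\tilde u'$, then the two outputs on $\tilde u''$ differ in length by at most $2C$, and so have equal length. They agree outside their last $2C$ letters, and the second condition covers those.

It remains to show that some trace of $U_0$ is in $W$ iff $M$ halts. One direction is Lemma 18. For the other, let $q$ be the number of 2s in $w$. An event in $V_\ell$ stands at input position $a+p\ell$ and first appears at output position $b+q\ell$, where $a,b$ depend only on $i$.

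If $y$ has positive lag, then $a-b\to\infty$ as $i$ grows. Place event $s$ in segment $\ell_s=s\gamma$ for $s\le m$, and choose $i$ with $b+q(\ell_m+\gamma)<a+p\ell_1$. Let $\ell_{m+s}$ be least with $b+q\ell_{m+s}>a+p\ell_s$. Then $\ell_{m+1}-\ell_m\ge\gamma$ and
$$\ell_{m+s+1}-\ell_{m+s}\ge\tfrac pq(\ell_{s+1}-\ell_s)-1.$$
For large $\gamma$, all these differences exceed $q$, and the trace is (3).

If $y$ has negative lag, we exchange barred and unbarred letters in $W$. The same placement then works with the roles of the two tracks exchanged. ∎

## 5 Uniformizations of deterministic rational relations

### 5.1 Rate bounds

A deterministic two-tape automaton can check a variable-length encoding of a run of a weighted automaton. A rate bound then becomes a lower bound on the weights of that run.

**Lemma 20.** It is undecidable which of the following two cases holds for a given nondeterministic automaton $\mathcal N$ with weights in $\{-1,0,1\}$ and all states accepting, even under the promise that one of them holds.

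(i) Some subsequential transducer maps each $x\in L(\mathcal N)$ to a run on $x$. It stays a bounded number of letters behind its input, and the weights of the prefixes of its runs are bounded in absolute value.

(ii) For every $N$ there is an $x\in L(\mathcal N)$ such that every run on $x$ has a prefix of weight below $-N$.

*Proof.* Let $M$ be a deterministic counter machine, started with all counters zero. We assume that counter 0 is a clock, so it is unbounded if $M$ does not halt. View $M$ as a graph with edges $\mathrm{inc}_j$, $\mathrm{dec}_j$ and $\mathrm{zero}_j$.

Add a start vertex with an edge *begin* to the initial state. From every state of $M$, add an edge to a clean-up chain. For each counter $j$ in turn, this chain has a $\mathrm{dec}_j$ loop followed by a $\mathrm{zero}_j$ edge, and it ends in the start vertex.

The language of $\mathcal N$ is the set of paths from the start vertex. Visits to that vertex cut a path into *rounds*, and counter values are computed from zero within each round. A *fault* is a decrement of a zero counter or a zero test of a positive counter.

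At *begin*, the automaton chooses a mode for the round.

- In mode *trust*, each edge weighs minus its effect on counter 0.
- In mode $(j,+)$, *begin* weighs $-1$ and each further edge weighs its effect on counter $j$. The automaton may stop counting at any $\mathrm{zero}_j$ edge.
- In mode $(j,-)$, *begin* weighs $-1$ and each further edge weighs minus its effect on counter $j$. The automaton may stop counting after any edge.

Once counting has stopped, the rest of the round has weight 0. Every transition of weight 1 may also be taken with weight 0.

Suppose $M$ halts. Then fault-free initial parts of rounds have bounded length. A transducer reads each round up to its end, its first fault, or the end of the input, and then chooses the mode.

- If there is no fault, it trusts.
- At a faulty decrement of counter $j$, mode $(j,-)$ gives weight exactly 0.
- At a faulty zero test of counter $j$, mode $(j,+)$ gives weight at least 0. Lowering some weights 1 makes it exactly 0.

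Every completed round thus has weight 0, and (i) holds.

Suppose $M$ does not halt. Let $r$ be a complete fault-free round in which counter 0 exceeds $N$. In mode *trust*, $r$ has weight at most 0 and has a prefix of weight below $-N$. In every other mode, $r$ has weight at most $-1$. Hence $x=r^{N+1}$ witnesses (ii). ∎

**Proposition 21.** $\mathrm{Unif}(\mathsf{DRat},L)$ is undecidable if $L=(12)^*(1^*+2^*)$, or if $L=L_G$ with $\beta>0$ and $[\alpha,\beta]\ne[0,\infty]$.

*Proof.* For $L_G$, put $(\rho,\sigma)=(\beta,-1)$ if $\beta<\infty$, and $(\rho,\sigma)=(\alpha,+1)$ otherwise. For the synchronous language, put $(\rho,\sigma)=(1,-1)$. Write $\rho=q/p$ with $p,q\ge1$.

In each case, $L$ permits an ultimately periodic timing of rate $\rho$ with an arbitrary final output. Moreover, by Lemma 2(a) or directly for the synchronous language, every $L$-controlled $U$ has a constant $C$ with
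$$\sigma\,(|U(u)|-\rho|u|)\ge-C\quad\text{for all }u\in\mathrm{dom}(U).\tag{4}$$

Encode a letter $a$ of $\mathcal N$ as $a\circ^{2p-1}$, and a transition $\tau$ of weight $\omega$ as $\tau\circ^{2q+\sigma\omega-1}$. Let
$$R=\{(\mathrm{enc}(x),\ \circ^m\,\mathrm{enc}(\pi))\mid m\ge0,\ \pi\text{ is a run of }\mathcal N\text{ on }x\}.$$
A deterministic two-tape automaton skips the padding $\circ^m$ and then checks the encodings in pairs. So $R\in\mathsf{DRat}$.

In case (i), some transducer produces $\mathrm{enc}(\pi)$ and has written $\rho t+O(1)$ letters after $t$ reads. Send its output through a queue that initially holds $\circ^m$, and write from the queue according to the timing of rate $\rho$. For large $m$ the queue never runs short. Its length stays bounded, and the final output empties it. This is an $L$-controlled uniformizer.

In case (ii), suppose $U$ is an $L$-controlled uniformizer whose final outputs have length at most $B$. Write $U(\mathrm{enc}(x))=\circ^{m_x}\mathrm{enc}(\pi_x)$.

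Since $L(\mathcal N)$ is prefix-closed, $U$ must have written a transition symbol once it has read $B+1$ encoded letters. Hence $m_x$ is bounded. We have
$$|U(\mathrm{enc}(x))|-\rho|\mathrm{enc}(x)|=m_x+\sigma\cdot\mathrm{weight}(\pi_x),$$
so (4) bounds the weight of $\pi_x$ from below.

For $x'\sqsubseteq x$, all but at most the last $B$ transitions of $\pi_{x'}$ form a prefix of $\pi_x$. So the weights of all prefixes of all runs $\pi_x$ are bounded from below. This contradicts (ii). ∎

*Proof of Theorem 7.* The first claim is part of Proposition 21.

Church's problem asks, for $R\subseteq\Sigma^\omega\times\Gamma^\omega$, whether there is a map $f$ with $(x,f(x))\in R$ for all $x$, whose $i$-th output letter depends only on the first $i$ input letters. Use the construction above with $p=q=1$ and $\sigma=+1$. Add to each letter of $\mathcal N$ a free bit, which the transition symbol must repeat.

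After skipping the padding, the Büchi automaton alternately checks an encoded letter and an encoded transition. It accepts if the first violation it finds is in the input, or if infinitely many checks succeed.

If $M$ halts, the transducer above, with timing $(12)^\omega$, is a winning Mealy machine. After a violation in the input, it writes its pending output one letter at a time, followed by arbitrary transition symbols.

If $M$ does not halt, suppose some $f$ wins. The inputs without violation form a compact set, on which the length of the padding is locally constant. So this length is at most some $m$.

The $(i+1)$-th transition symbol repeats the bit at input position $2i+1$, and cannot be written before that position. Hence the first $i$ transitions have weight at least $-m$, for every $i$. This fails on $r^\omega$, where $r$ is the round from the proof of Lemma 20 for $N=m$. ∎

### 5.2 Schedules without rate bounds

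The interval $[0,\infty]$ does not remove every constraint, because the transducer may have to write before it can reach a 1-cycle.

**Proposition 22.** Given $R\in\mathsf{DRat}$ and a schedule with rate interval $[0,\infty]$, it is decidable whether $R$ has an $L_G$-controlled uniformizer.

*Proof.* Assume $R$ is total. Let $\mathcal D$, with state set $Q$, recognize it. We may assume that $\mathcal D$ always reads both tapes completely and that its states record which endmarkers have been read.

On a pair $(u,v)$ without endmarkers, run $\mathcal D$ until it needs a missing symbol. The *configuration* consists of its state and the *queue*, which is the unread part of the other tape.

Call $(u,v)$ *good* if some subsequential $V$ satisfies $(uy,vV(y))\in R$ for all $y$. This property depends only on the configuration. It is decidable by Theorem 9(b) together with a totality test, and it is preserved when $v$ is shortened.

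A position $(u,v,S)$ is an *exit* if some simple path from $S$ to a 1-cycle has $j$ twos and $(u,vv')$ is good for some $v'\in\Gamma^j$. From an exit, a transducer follows this path while writing $v'$ and buffering the output of $V$. It then applies Lemma 2(c). Note that the position is an exit whenever $(u,vv')$ is good for some $v'$ of length at least $g$.

Let Eve win at exits and in plays with infinitely many reads. Let her lose if the queue becomes longer than
$$N=\max\bigl(2^{|Q|^2}g^2,\ |Q|(g+1)\bigr).$$
This is a finite Büchi game, and a positional winning strategy yields a uniformizer.

Conversely, let Eve imitate a uniformizer, so that all pairs in the play are good. Suppose the queue reaches length $N$ at $(u,v,S)$ before any exit has occurred.

*The queue is on the input tape.* Write $u=u_0y$ with queue $y$. Let $\nu(z)$ be the set of pairs $(q,q')$ such that $\mathcal D$ can go from $q$ to $q'$ while reading exactly $z$ on the input tape. This is a morphism with at most $2^{|Q|^2}$ values. So there are $y_1\sqsubseteq y_2\sqsubseteq y$ with $\nu(y_1)=\nu(y_2)$ and $|y_2|-|y_1|\ge g^2$.

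Let $v_i$ be the output just after $u_0y_i$ was read. The play never makes $g$ reads in a row, since it would then meet a 1-cycle and thus an exit. Hence $|v_2|\ge|v_1|+g$.

The automaton consumes $v_2$ while it is still within $u_0$. Let $V$ witness that $(u_0y_2,v_2)$ is good. Another transducer can run $V$ silently until $\mathcal D$, fed with the output of $V$, has consumed $u_0y_2$. It then writes a word that brings $\mathcal D$ to the same state at the end of $u_0y_1$, and passes on the remaining output of $V$. So $(u_0y_1,v_2)$ is good, and the position with input $u_0y_1$ and output $v_1$ was an exit.

*The queue is on the output tape.* Write $v=v_0y$ with queue $y$, and let $u_k$ be the input read when $y[k]$ was written. Let $Y_k$ be the set of states that $\mathcal D$ can reach by reading exactly $v_0$ together with some extension of $u_k$, possibly including the endmarker. These sets are nonempty and decrease, so $Y_k=Y_{k+g}$ for some $k$.

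Put $v'=v_0\,y[1,k+g]$, and let $V$ witness that $(u_{k+g},v')$ is good. The automaton consumes $u_k$ without reading beyond $v_0$. So a transducer that starts after $u_k$ can simulate $\mathcal D$ on the incoming input until $v_0$ is consumed. The resulting state lies in $Y_k=Y_{k+g}$, and is therefore also reached by a fixed extension of $u_{k+g}$.

The transducer writes what $V$ writes on that extension and then continues as $V$. Thus $(u_k,v')$ is good, and the position at which $y[k]$ was written was an exit.

Both cases are contradictory, so Eve wins the game. ∎

## 6 Uniformizations of rational relations

*Proof of Theorem 8.* Let $f,h\colon\Gamma^*\to\Sigma^*$ be non-erasing morphisms forming an instance of Post's correspondence problem. With a fresh letter $a$, let
$$R=\{(ay,v)\mid v\ne\varepsilon,\text{ and }y\ne f(v)\text{ or }y=h(v)\}.$$
The graph of a morphism and its complement are both rational, so $R$ is rational. Its domain is $a\Sigma^*$, since every long enough $v$ satisfies $y\ne f(v)$.

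A $12^*1^*$-controlled transducer writes its entire output directly after reading $a$. So a uniformizer exists iff a single $v\ne\varepsilon$ is related to every $ay$. Only $y=f(v)$ imposes a condition, and that condition is $f(v)=h(v)$. ∎

*Proof of Theorem 5.* Item 1 follows from Propositions 11 and 17.

If $\beta=0$, then $L_G=1^*2^*$, and Theorem 9(d) gives decidability for all three classes. Together with Propositions 21 and 22, this proves item 2. It also proves item 3, except for the interval $[0,\infty]$.

For that interval, fix a path from the initial vertex to a 1-cycle, and let $j$ be its number of 2s. By Lemma 2(c), a rational relation $R$ has a subsequential uniformizer iff $\{(u,\circ^jv)\mid(u,v)\in R\}$ has an $L_G$-controlled one. Theorem 9(c) completes the proof. ∎

## 7 Conclusion

For strongly connected timing constraints, the rate interval alone determines whether uniformization is decidable, for automatic, deterministic rational and rational relations. For automatic relations and bounded output blocks, the border is finite shiftlag.

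These results do not cover every regular synchronization language. It remains to classify languages that combine several strongly connected components with unbounded output blocks. From the overview in [13], we also leave open the restricted timings for finite-valued relations, and arbitrary targets of finite shift for deterministic rational relations.
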